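# Polyhedral products and toric spaces in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholtz and Rijke built the real projective spaces in homotopy type theory as iterated mapping cones, and showed that their double covers are spheres. Classically, this is the simplest case of the *polyhedral product*, a colimit over the faces of a finite simplicial complex $K$. Spheres and projective spaces arise when $K$ is the boundary of a simplex. For general $K$, the evident recursion calls for coherence data of unbounded dimension. We define polyhedral products uniformly in $K$, using one univalent universe closed under pushouts and no further axiom. The construction applies to arbitrary pointed types and to arbitrary surjective maps. With excluded middle it applies to all maps.

We then extend the finite and infinite dimensional theorems of Buchholtz and Rijke to toric spaces. In particular, we construct all small covers and quasitoric manifolds, with one cell for each facet of $K$, together with tautological bundles whose total spaces are the moment-angle complexes.

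## I. Introduction

Homotopy type theory [20] describes spaces through universal properties. A classical space given as a quotient or as a union of subspaces therefore needs a new definition before it can be studied there. Buchholtz and Rijke [6] gave one for $\mathbb{R}\mathrm{P}^n$. They take $\mathbb{R}\mathrm{P}^{n+1}$ to be the mapping cone of the double cover of $\mathbb{R}\mathrm{P}^n$, prove that this cover is $\mathbb S^n$, and prove that the colimit $\mathbb{R}\mathrm{P}^\infty$ is the type of $2$-element sets.

Rijke's join construction [18] extends this to iterated joins of arbitrary maps, and so gives projective spaces for every higher group. Yang's delooping of $\mathbb S^3$ [21] makes the quaternionic case available. Mimram and Oleon [17] obtain lens spaces from iterated joins, and Ljungström and Wärn [15] study joins indexed by a $2$-element type.

In classical topology, iterated joins belong to a much larger family [2, 7]. Let $K$ be a simplicial complex on a finite set $I$, and let $A_i$ be a space for each $i\in I$. Put

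$$A^\sigma:\equiv\prod_{i\notin\sigma}A_i,\qquad Z_K(A):\equiv\operatorname*{hocolim}_{\sigma\in K}A^\sigma ,$$

where the maps of the diagram are projections. If $K$ consists of the proper subsets of $I$, then $Z_K(A)$ is the join of the $A_i$. For general $K$, taking every $A_i$ to be $\mathbb S^0$ or $\mathbb S^1$ gives the real or complex *moment-angle complex*. Quotients of these include the small covers and quasitoric manifolds of Davis and Januszkiewicz [8].

This colimit makes sense in an $\infty$-topos [12], and for a fixed $K$ it can be written out in type theory by hand. The difficulty is to let $K$ be a variable. Removing a vertex expresses $Z_K$ as a pushout that involves a map $Z_L\to Z_D$, where $L$ is the link of the vertex and $D$ is its deletion. To define that map recursively one needs a commuting square, to define the square one needs a cube, and so on. For the boundary of a simplex, $Z_D$ is contractible and the problem disappears. This is why the inductions of [6, 18] succeed. General coherent diagrams can be defined if one adds an axiom, as in Aberlé's work [1], but we shall add none.

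By a *subset* of a finite type we mean a decidable subset. A *complex* on $I$ is a decidable set of subsets of $I$, called faces, that is closed under taking subsets. We allow the *void* complex, which has no faces, and we write $\Delta^\sigma$ for the complex of all subsets of $\sigma$. For $v:I$, the link and the deletion are the complexes on $I\setminus v$ given by

$$\mathrm{lk}_vK:\equiv\{\sigma\mid\sigma\cup\{v\}\in K\},\qquad \mathrm{del}_vK:\equiv\{\sigma\mid\sigma\in K\}.$$

Call a family $A:I\to\mathcal U$ **admissible** if all the $A_i$ are merely inhabited, or if all the $A_i$ are merely equivalent to identity types of small types.

**Theorem I.1.** *For every finite type $I$, admissible family $A:I\to\mathcal U$ and complex $K$ on $I$, there is a type $Z_K(A):\mathcal U$. For $K\subseteq K'$ there is a map $Z_K(A)\to Z_{K'}(A)$. These maps respect identities and composition up to homotopy, and the following hold.*

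*(i) If $K$ is void then $Z_K(A)$ is empty. There are equivalences $Z_{\Delta^\sigma}(A)\simeq A^\sigma$, under which inclusions of simplices induce the projections.*

*(ii) The type $Z_{K_1\cup K_2}(A)$ is the pushout of $Z_{K_1}(A)\leftarrow Z_{K_1\cap K_2}(A)\to Z_{K_2}(A)$.*

*(iii) Let $v:I$, $L:\equiv\mathrm{lk}_vK$ and $D:\equiv\mathrm{del}_vK$, and let $A'$ be the restriction of $A$ to $I\setminus v$. There is a pushout square*

$$\begin{array}{ccc}A_v\times Z_L(A')&\longrightarrow&A_v\times Z_D(A')\\ {\scriptstyle\mathsf{pr}_2}\downarrow&&\downarrow\\ Z_L(A')&\xrightarrow{\ \lambda\ }&Z_K(A),\end{array}$$

*and $\lambda$ commutes up to homotopy with the maps induced by inclusions $K\subseteq K'$.*

All quantifiers here are internal, and the $A_i$ need not be truncated or built from cells. No order on $I$ is required, so by univalence the symmetries of $(I,K,A)$ act coherently on $Z_K(A)$. We know of no earlier construction in this type theory that is uniform in $K$, even for ordered $I$.

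Admissibility holds for all torsors, and hence in all our applications. Excluded middle removes it altogether (Corollary IV.3). We do not know how to remove it constructively.

The method is to replace each $A^\sigma$ by a thicker type $P_\sigma$, with an acyclic map $P_\sigma\to A^\sigma$. We arrange that each $P_\sigma$ maps to the thickened colimit *in exactly one way* over a suitable base. That colimit is then characterized by a mere proposition, and needs no coherence data. A single pushout undoes the thickening.

The use of acyclic maps to make a space more rigid goes back to Kan and Thurston [14]. Detecting a subcomplex by homotopy fixed points is in the spirit of the Sullivan conjecture [16], which we do not use. Constructing an object by showing that its type is contractible is a standard device, used for instance in [6, Theorem II.2].

We work in the type theory of [6]. It has function extensionality and a univalent universe $\mathcal U$ that contains $\mathbf 0,\mathbf 1,\mathbb N$ and is closed under pushouts, which eliminate into arbitrary types. Sequential colimits and truncations are definable [18]. We freely use three standard facts:

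- the flattening lemma [20];
- the $3\times3$ lemma, which says that pushouts commute with pushouts [3];
- the fibers of a pushout-product of maps are the joins of their fibers [18, Theorem 2.2].

For a type $E$ and a pointed type $C$, we write $E\ltimes C$ for the pushout of $\mathbf 1\leftarrow E\to E\times C$. This pointed type is the wedge of $E$ copies of $C$, or equivalently $(E+\mathbf 1)\wedge C$. The operation preserves pushouts in each variable, and $(E\times E')\ltimes C\simeq E\ltimes(E'\ltimes C)$.

The paper proceeds as follows. In Section II we construct the type $M$ with which we thicken. Its main property rests on a fact about the type $\mathrm{Fix}(f):\equiv\sum_{x}(x=f(x))$ of fixed points of an endomorphism.

**Lemma I.2.** *Let $f:S\to S$, let $S_\infty$ be the colimit of $S\xrightarrow{f}S\xrightarrow{f}\cdots$, and let $f_\infty$ be the endomorphism of $S_\infty$ induced by $f$. The first inclusion $S\to S_\infty$ induces an equivalence $\mathrm{Fix}(f)\simeq\mathrm{Fix}(f_\infty)$.*

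*Proof.* Sequential colimits commute with dependent sums and with identity types [19]. Hence $\mathrm{Fix}(f_\infty)$ is the sequential colimit of $\mathrm{Fix}(f)$ along the map $(x,p)\mapsto(f(x),\mathsf{ap}_f(p))$. This map is homotopic to the identity, because transporting $p$ along $p$ gives $p^{-1}\cdot p\cdot\mathsf{ap}_f(p)$. ∎

In Section III we construct the thickened colimits, and in Section IV we undo the thickening and prove Theorem I.1. For this we need epimorphisms, which were studied by Buchholtz, de Jong and Rijke [5].

A map $e:S\to S'$ is an **epimorphism** if precomposition $(S'\to W)\to(S\to W)$ is an embedding for every $W:\mathcal U$. We say that $g:S\to W$ **descends** along $e$ if it lies in the image of this embedding. This is a mere proposition, and it determines the factorization of $g$. A type $S$ is **acyclic** if $S\to\mathbf 1$ is an epimorphism.

**Lemma I.3.** *Epimorphisms are closed under composition, finite products and sums. Moreover, suppose that a map of spans*

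$$(S_1\leftarrow S_0\to S_2)\longrightarrow(S_1'\leftarrow S_0'\to S_2')$$

*consists of epimorphisms $e_1,e_0,e_2$. Then the induced map $e$ of pushouts is an epimorphism. A map descends along $e$ if and only if its restrictions to $S_1$ and $S_2$ descend along $e_1$ and $e_2$.*

*Proof.* The first claim follows by currying, since embeddings are closed under composition and dependent products. For the second, the type of maps from the first pushout to $W$ is the pullback of

$$(S_1\to W)\to(S_0\to W)\leftarrow(S_2\to W).$$

For the second pushout we get the pullback of three subtypes of these types. A subtype has the same identity types as the ambient type. So the second pullback is the subtype of the first on which the two outer components descend. ∎

Sections V and VI apply Theorem I.1 to finite and infinite dimensional toric spaces, and Section VII concludes.

## II. A rigid acyclic type

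**Theorem II.1.** *There is an acyclic type $M$ with a point $m_0$ that has the following property. For every pointed type $C$, and every family $E:M\to\mathcal U$ with a fiberwise map $E(m)\to(m_0=m)$, the type*

$$\prod_{m:M}E(m)\ltimes C$$

*is contractible.*

Informally, if $\Omega M$ permutes the summands of a wedge freely, then the wedge point is the only homotopy fixed point. We first show that the circle has a weaker form of this property.

**Lemma II.2.** *Let $C$ be pointed, and let $E:\mathbb S^1\to\mathcal U$ have a fiberwise map $E(y)\to(\mathsf{base}=y)$. Then evaluation at $\mathsf{base}$,*

$$\Big(\prod_{y:\mathbb S^1}E(y)\ltimes C\Big)\to E(\mathsf{base})\ltimes C,$$

*is homotopic to the constant map at the base point.*

*Proof.* By path induction, $E(y)\simeq(\mathsf{base}=y)\times E_0$, where $E_0$ is the fiber over $\mathsf{refl}$. Replacing $C$ by $E_0\ltimes C$, we may assume that $E$ is the universal cover. A section is then a fixed point of the shift on $\mathbb Z\ltimes C$, and evaluation forgets the path.

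Consider two pointed endomorphisms of $\mathbb N+\mathbf 1$. The map $t$ sends $n$ to $n+1$. The map $u$ sends $n+1$ to $n$, and $0$ to the base point. We use the same letters for the induced endomorphisms of $\mathbb N\ltimes C$. Note that $u\circ t\sim\mathsf{id}$.

The colimit of $\mathbb N+\mathbf 1$ along $t$ is $\mathbb Z+\mathbf 1$, on which $t$ induces the shift. Its colimit along $u$ is contractible. Smashing with $C$ preserves sequential colimits, so Lemma I.2 gives two conclusions:

- the inclusion $\mathbb N\ltimes C\to\mathbb Z\ltimes C$ identifies $\mathrm{Fix}(t)$ with the type of sections;
- the type $\mathrm{Fix}(u)$ is contractible.

Now let $x:\mathbb N\ltimes C$ with $x=t(x)$. Then $u(x)=u(t(x))=x$, so $x$ underlies a point of $\mathrm{Fix}(u)$. So does the base point. The contraction of $\mathrm{Fix}(u)$ therefore gives a path from $x$ to the base point. ∎

The circle is not acyclic, so we map it into an acyclic type in a way that retains its universal cover.

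**Lemma II.3.** *There is a pointed acyclic type $(H,h_0)$ with a pointed map $\ell:\mathbb S^1\to H$ and a fiberwise map $(h_0=\ell(y))\to(\mathsf{base}=y)$.*

*Construction.* Let $H_0$ be the $2$-complex of the presentation $\langle a,b\mid a^5=b^3=(ab)^2\rangle$ from [11, Example 2.38]. It is acyclic by [5]. By Lemma I.3, so is $H:\equiv H_0\vee H_0$.

The permutations $a=(1\,2\,3\,4\,5)$ and $b=(2\,5\,4)$ satisfy the relations, and their product has order $2$. Letting the alternating group $\mathfrak A_5$ act on itself by multiplication, we get a family of sets over $H_0$ with fiber $\mathfrak A_5\times\mathbb N$. The loop $ab$ acts on this fiber by an involution that is isomorphic to the swap on $\mathbf 2\times\mathbb N$.

The involutions $n\mapsto-1-n$ and $n\mapsto1-n$ of $\mathbb Z$ are also isomorphic to that swap. Using one of them on each summand of $H$, we obtain a family of sets $\Lambda$ over $H$ with $\Lambda(h_0)=\mathbb Z$, and two loops that act by these involutions. Their composite $\ell$ acts by $n\mapsto n+2$.

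Transporting $0$ gives a map $(h_0=\ell(y))\to\Lambda(\ell(y))$. The function $n\mapsto\lfloor n/2\rfloor$ gives a map from $\Lambda\circ\ell$ to the universal cover of the circle. We take their composite. ∎

*Proof of Theorem II.1.* Let $M$ be the colimit of

$$\mathbf 1\to H\to H^2\to H^3\to\cdots,\qquad x\mapsto(x,h_0),$$

with inclusions $\iota_k:H^k\to M$. For any $W$, the map $W\to(M\to W)$ is the limit of the embeddings $W\to(H^k\to W)$, and so is an embedding. Thus $M$ is acyclic.

The type of sections in the theorem is the limit of the tower of types

$$S_k:\equiv\prod_{x:H^k}E(\iota_k(x))\ltimes C.$$

Fix $x:H^k$, and put $\gamma(y):\equiv\iota_{k+1}(x,\ell(y))$ for $y:\mathbb S^1$. The $(k+1)$-st coordinate defines a pointed map $M\to H$ that sends $\gamma(y)$ to $\ell(y)$. Hence we have fiberwise maps

$$E(\gamma(y))\to(m_0=\gamma(y))\to(h_0=\ell(y))\to(\mathsf{base}=y).$$

Lemma II.2 now gives, for each $s:S_{k+1}$, a path from $s(x,h_0)$ to the base point. This construction is a function of $x$ and $s$, so the restriction map $S_{k+1}\to S_k$ is homotopic to a constant map. The limit of a tower of constant maps is a product of singletons, and hence is contractible. ∎

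## III. Thickened polyhedral products

**Definition III.1.** The **thickening** of a type $A$ is the canonical map

$$j:Y\to X,\qquad Y:\equiv A\times M,\qquad X:\equiv A\ltimes M.$$

We write $F(x)$ for the fiber of $j$ over $x$, and $x_0$ for the base point of $X$.

The projection $Y\to A$ is an epimorphism. So is $X\to\mathbf 1$, by Lemma I.3 applied to the map of spans

$$(\mathbf 1\leftarrow A\to A\times M)\longrightarrow(\mathbf 1\leftarrow A\to A).$$

Thus $j$ differs from $A\to\mathbf 1$ only by epimorphisms. What we gain is the following property. Its proof uses fiber computations of the kind introduced by Ganea [10].

**Lemma III.2.** *Let $a:A$ and $B:\mathcal U$. Suppose that $B$ is merely inhabited, or that $A$ is merely equivalent to an identity type of a small type. Then*

$$\prod_{m:M}F(j(a,m))*B$$

*is contractible.*

*Proof.* The goal is a mere proposition, so in the first case we may assume that $B$ is pointed. For any type $S$, the join $S*B$ is then the cofiber of the projection $S\ltimes B\to B$. Indeed, by the $3\times3$ lemma this is also the cofiber of $S*\mathbf 1\to S*B$, and $S*\mathbf 1$ is contractible.

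Let $x:X$, and put $E:\equiv(x_0=x)$. Taking fibers over $x$ in the pushout that defines $X$ gives a pushout

$$\begin{array}{ccc}E\times A&\longrightarrow&F(x)\\ \downarrow&&\downarrow\\ E&\longrightarrow&\mathbf 1.\end{array}$$

Apply $(-)\ltimes B$, and compare the cofibers of the two vertical maps. We obtain

$$F(x)*B\;\simeq\;(x_0=x)\ltimes(A*B).$$

The projection $X\to M$ sends $x_0$ to $m_0$ and $j(a,m)$ to $m$. It therefore gives a map $(x_0=j(a,m))\to(m_0=m)$, and Theorem II.1 applies.

In the second case we may assume that $A$ is $(c_0=c)$, for points $c_0,c$ of a type $C$. Point $C$ by $c_0$, and consider $\mathsf{inr}:M\to C\vee M$. We compute its fibers in two ways.

- Viewed as a map over $C$, it induces $j$ on the fibers over $c$. Hence $F(j(a,m))\simeq\mathsf{fib}_{\mathsf{inr}}(\mathsf{inr}(m))$.
- Viewed as a map over $M$, it is the base point section of the family $G(m):\equiv(m_0=m)\ltimes C$. Hence $\mathsf{fib}_{\mathsf{inr}}(\mathsf{inr}(m))\simeq\Omega G(m)$.

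By flattening, the fiber of $B\ltimes G(m)\to G(m)$ over the base point is $\Omega G(m)*B$. So the type in the statement is a fiber of

$$\Big(\prod_{m:M}B\ltimes G(m)\Big)\to\prod_{m:M}G(m).$$

Both of these types are contractible by Theorem II.1. ∎

Now fix a finite type $I$ and an admissible family $A$, with thickenings $j_i:Y_i\to X_i$ and fibers $F_i$. For a subset $\sigma$ of $I$, put

$$P_\sigma:\equiv\sum_{x:\prod_iX_i}\ \prod_{i\notin\sigma}F_i(x_i)\;\simeq\;\prod_{i\in\sigma}X_i\times\prod_{i\notin\sigma}Y_i .$$

For $\sigma\subseteq\tau$ there is a map $P_\sigma\to P_\tau$ that forgets the factors $F_i$ with $i\in\tau\setminus\sigma$.

Let $V(K)$ be the set of those $i$ with $\{i\}\in K$. When dealing with $K$ we work over the base $P_{V(K)}$. For small types $S$ and $W$ over this base, we write $[S,W]$ for the type of maps over it. We identify a type over the base with its family of fibers.

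**Definition III.3.** A type $W$ over $P_{V(K)}$ is **$K$-local** if $[P_\sigma,W]$ is contractible for every $\sigma\in K$. A type $S$ over $P_{V(K)}$ is **$K$-cellular** if $[S,W]$ is contractible for every $K$-local $W$. A **model** of $K$ is a type $T_K$ over $P_{V(K)}$ that is both $K$-local and $K$-cellular. For $\sigma\in K$, we write $s_\sigma:P_\sigma\to T_K$ for the unique map over the base.

**Lemma III.4.**

*(i) The type of models of $K$ is a mere proposition.*

*(ii) A pushout over $P_{V(K)}$ of $K$-cellular types is $K$-cellular.*

*(iii) If $L\subseteq K$, then every $L$-cellular type is $K$-cellular. So if $L$ and $K$ have models, there is a unique map $T_L\to T_K$ over $P_{V(K)}$. We call it the canonical map.*

*(iv) The maps $s_\sigma$ into a model are jointly surjective. If all the $A_i$ are merely inhabited and $L\subseteq K$ is not void, then the canonical map $T_L\to T_K$ is surjective.*

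*Proof.* (i) If $T$ and $T'$ are models, then $[T,T']$, $[T',T]$, $[T,T]$ and $[T',T']$ are contractible. Hence $T$ and $T'$ are equivalent over the base. Being local and being cellular are mere propositions, so univalence identifies the two models.

(ii) The operation $[-,W]$ sends pushouts to pullbacks.

(iii) The pullback of a $K$-local type along $P_{V(L)}\to P_{V(K)}$ is $L$-local.

(iv) Let $T'\subseteq T_K$ be the union of the images of the $s_\sigma$. Each $[P_\sigma,T']$ is an inhabited subtype of a contractible type, so $T'$ is $K$-local. There is therefore a map $T_K\to T'$ over the base. Its composite with the inclusion is the identity, since $[T_K,T_K]$ is contractible. Thus $T'$ is all of $T_K$.

If all the $A_i$ are merely inhabited, then each $j_i$ is surjective, and hence so is each map $P_\emptyset\to P_\sigma$. It follows that $s_\emptyset$ is surjective. By uniqueness, $s_\emptyset$ factors through $T_L\to T_K$. ∎

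Let $v:I$, and suppose that $L:\equiv\mathrm{lk}_vK$ and $D:\equiv\mathrm{del}_vK$ have models. We write $P'_\sigma$ for the thickened products over $I\setminus v$. Define $T^v_K$ to be the pushout of

$$X_v\times T_L\longleftarrow Y_v\times T_L\longrightarrow Y_v\times T_D .$$

If $v\in V(K)$, this lies over $X_v\times P'_{V(D)}\simeq P_{V(K)}$. If $v\notin V(K)$, then $L$ is void and $T_L$ is empty, so $T_K^v\simeq Y_v\times T_D$. This lies over $Y_v\times P'_{V(D)}\simeq P_{V(K)}$.

**Theorem III.5.** *Every complex $K$ on $I$ has a model. For every $v:I$, the type $T_K^v$ is a model of $K$. For all complexes $K_1$ and $K_2$, the pushout of the canonical maps $T_{K_1}\leftarrow T_{K_1\cap K_2}\to T_{K_2}$ is a model of $K_1\cup K_2$.*

We first record what can be seen from a single vertex.

**Lemma III.6.** *Suppose that $L$ and $D$ have models. Then $T_K^v$ and the three types in its defining span are $K$-cellular. Moreover, $[P_\sigma,T_K^v]$ is contractible for every $\sigma\in K$ with $v\notin\sigma$.*

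*Proof.* Suppose first that $v\in V(K)$, and let $W$ be $K$-local. Define families over $P'_{V(D)}$ by

$$W_Y(p):\equiv\prod_{y:Y_v}W(j_v(y),p),\qquad W_X(p):\equiv\prod_{x:X_v}W(x,p).$$

For $\sigma\in D$ we have $[P'_\sigma,W_Y]\simeq[P_\sigma,W]$, and for $\sigma\in L$ we have $[P'_\sigma,W_X]\simeq[P_{\sigma\cup\{v\}},W]$. So $W_Y$ is $D$-local, and the pullback of $W_X$ to $P'_{V(L)}$ is $L$-local. By currying, the types $[Y_v\times T_D,W]$, $[Y_v\times T_L,W]$ and $[X_v\times T_L,W]$ are contractible. With Lemma III.4(ii), this proves the first claim.

Now let $\sigma\in K$ with $v\notin\sigma$, so that $P_\sigma\simeq Y_v\times P'_\sigma$. The structure map of $T_K^v$ factors through the pushout-product

$$T_K^v\to X_v\times T_D .$$

The fiber of this map over $(x,d)$ is $F_v(x)*B(d)$, where $B(d)$ is the fiber of $T_L\to T_D$ over $d$. The type

$$[P_\sigma,X_v\times T_D]\simeq(Y_v\to[P'_\sigma,T_D])$$

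is contractible, with center $j_v\times s_\sigma$. Hence $[P_\sigma,T_K^v]$ is equivalent to the type of lifts of this center, which is

$$\prod_{z:P'_\sigma}\ \prod_{a:A_v}\ \prod_{m:M}F_v(j_v(a,m))*B(s_\sigma(z)).$$

By admissibility and Lemma III.4(iv), either $A_v$ is merely an identity type or every $B(d)$ is merely inhabited. So this type is contractible by Lemma III.2.

Finally, suppose that $v\notin V(K)$. Then $T_L$ is empty and $T_K^v\simeq Y_v\times T_D$. Cellularity follows as before, with $W_Y(p):\equiv\prod_{y:Y_v}W(y,p)$. Also $[P_\sigma,T_K^v]\simeq(Y_v\to[P'_\sigma,T_D])$ is contractible. ∎

To reach the faces that contain $v$, we compare $T_K^v$ with the types obtained from the other vertices.

*Proof of Theorem III.5.* All the assertions are mere propositions, so we may argue by induction on the cardinality of $I$. Restrictions of admissible families are admissible. Thus the theorem holds on each $I\setminus v$, and $T_K^v$ is defined for all $K$ and $v$. Call $K$ *good* if it has a model and every $T_K^v$ is a model.

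The void complex is good, since its model and all the $T_K^v$ are empty. The simplex $\Delta^\sigma$ has the base $P_\sigma$ itself as a model. For this complex, $T_K^v$ is $X_v\times P'_{\sigma\setminus v}$ if $v\in\sigma$, and $Y_v\times P'_\sigma$ otherwise. So simplices are good.

Suppose that $K_1$, $K_2$ and $K_0:\equiv K_1\cap K_2$ are good. Put $K:\equiv K_1\cup K_2$, and let $T$ be the pushout over $P_{V(K)}$ of $T_{K_1}\leftarrow T_{K_0}\to T_{K_2}$. We claim that

$$T\simeq T_K^v\quad\text{over }P_{V(K)},\text{ for every }v:I. \tag{$*$}$$

Let $L_i$ and $D_i$ be the link and the deletion of $v$ in $K_i$. For $i=1,2$, the square of canonical maps

$$\begin{array}{ccc}T_{L_0}&\longrightarrow&T_{L_i}\\ \downarrow&&\downarrow\\ T_{D_0}&\longrightarrow&T_{D_i}\end{array}$$

commutes over $P'_{V(D_i)}$, because $[T_{L_0},T_{D_i}]$ is contractible. It induces a map $T^v_{K_0}\to T^v_{K_i}$ over $P_{V(K_i)}$. Both ends are models, so this is the canonical map.

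The two squares form a map of spans over $P'_{V(D)}$. Links and deletions preserve unions and intersections. So by the induction hypothesis, the pushouts of these spans are $T_L$ and $T_D$. The induced map between them lies over $P'_{V(D)}$, and is therefore canonical as well. Now consider the diagram

$$\begin{array}{ccccc}
X_v\times T_{L_1}&\leftarrow&Y_v\times T_{L_1}&\to&Y_v\times T_{D_1}\\
\uparrow&&\uparrow&&\uparrow\\
X_v\times T_{L_0}&\leftarrow&Y_v\times T_{L_0}&\to&Y_v\times T_{D_0}\\
\downarrow&&\downarrow&&\downarrow\\
X_v\times T_{L_2}&\leftarrow&Y_v\times T_{L_2}&\to&Y_v\times T_{D_2}.
\end{array}$$

It lies over $P_{V(K)}$; when $v\notin V(K)$, its first two columns are empty. Taking pushouts along the rows first gives $T$, and taking them along the columns first gives $T_K^v$. The $3\times3$ lemma, applied in each fiber over $P_{V(K)}$, proves $(*)$.

By Lemma III.4, the type $T$ is $K$-cellular. To see that it is $K$-local, let $\sigma\in K$.

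- If $\sigma\ne I$, choose $v\notin\sigma$. Then $[P_\sigma,T]$ is contractible by $(*)$ and Lemma III.6.
- If $\sigma=I$, then one of the two complexes, say $K_1$, is the full simplex. In that case $K=K_1$ and $K_0=K_2$, so $T\simeq T_{K_1}$ is $K$-local.

Thus $T$ is a model of $K$, and $K$ is good by $(*)$.

A complex that is neither void nor a simplex is the union of $\Delta^\sigma$ and $K\setminus\{\sigma\}$, for any maximal face $\sigma$. These two complexes and their intersection have fewer faces than $K$. By induction on the number of faces, every complex is good. The argument above then applies to every pair $K_1,K_2$. ∎

## IV. Polyhedral products

The maps $X_i\to\mathbf 1$ and $Y_i\to A_i$ give epimorphisms $e_\sigma:P_\sigma\to A^\sigma$. They carry the maps $P_\sigma\to P_\tau$ to the projections $A^\sigma\to A^\tau$.

**Definition IV.1.** A **collapse** of $T_K$ is an epimorphism $q:T_K\to Z$ with the following property: a map $g:T_K\to W$ descends along $q$ if and only if $g\circ s_\sigma$ descends along $e_\sigma$ for every $\sigma\in K$. There is a unique collapse, which we denote by $q_K:T_K\to Z_K(A)$.

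*Construction.* Take the pushout of

$$T_K\longleftarrow\sum_{\sigma\in K}P_\sigma\longrightarrow\sum_{\sigma\in K}A^\sigma .$$

The map from $T_K$ to this pushout is a collapse by Lemma I.3. Any two collapses descend along each other. Since both are epimorphisms, the two resulting maps are mutually inverse. ∎

*Proof of Theorem I.1.* We omit the family from the notation. For $K\subseteq K'$, the composite $T_K\to T_{K'}\to Z_{K'}$ descends along $q_K$. This defines $Z_K\to Z_{K'}$. Identities and composites are respected, because canonical maps are unique and $q_K$ is an epimorphism.

(i) The void case is immediate. For $\Delta^\sigma$, the map $e_\sigma$ is a collapse of the model $P_\sigma$, since its restriction to each $P_\tau$ with $\tau\subseteq\sigma$ factors through $e_\tau$. The same factorizations identify the maps between simplices with the projections.

(ii) The collapses of $T_{K_1}$, $T_{K_1\cap K_2}$ and $T_{K_2}$ form a map of spans. By Theorem III.5 and Lemma I.3, it induces an epimorphism from $T_{K_1\cup K_2}$ to the pushout in the statement. A map descends along this epimorphism exactly when it descends on all faces of $K_1$ and of $K_2$. So it is a collapse.

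(iii) Let $e:S\to S'$ be either $X_v\to\mathbf 1$ or $Y_v\to A_v$, and let $N$ be a complex on $I\setminus v$. We claim that $g:S\times T_N\to W$ descends along $e\times q_N$ if and only if its restriction to $S\times P'_\sigma$ descends along $e\times e_\sigma$ for every $\sigma\in N$.

The condition is necessary, since $q_N\circ s_\sigma$ factors through $e_\sigma$. Conversely, suppose that it holds. Each $t:T_N$ merely lies in the image of some $s_\sigma$, so each $g(-,t)$ descends along $e$. Hence $g=g'\circ(e\times\mathsf{id})$ for some $g'$. As $e$ is surjective, each $g'(s',-)$ is merely equal to some $g(s,-)$, which descends along $q_N$. So $g'$ descends along $\mathsf{id}\times q_N$, and the claim follows.

Now apply Lemma I.3 to the map of spans

$$\begin{array}{ccccc}
X_v\times T_L&\leftarrow&Y_v\times T_L&\to&Y_v\times T_D\\
\downarrow&&\downarrow&&\downarrow\\
Z_L&\leftarrow&A_v\times Z_L&\to&A_v\times Z_D .
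\end{array}$$

We get an epimorphism from the model $T_K^v$ to the pushout of the bottom row. The faces of $K$ are the faces of $D$, together with the sets $\sigma\cup\{v\}$ for $\sigma\in L$. So the claim shows that this epimorphism is a collapse, which gives the pushout square.

The map $\lambda$ is induced by $X_v\times T_L\to T_K$. For $K\subseteq K'$, both composites in the naturality square are induced by maps $X_v\times T_L\to T_{K'}$ over $P_{V(K')}$. These two maps agree, because $X_v\times T_L$ is cellular by Lemma III.6. Since $X_v\times T_L\to Z_L$ is an epimorphism, the naturality square commutes. ∎

Polyhedral products of maps are obtained by working fiberwise. The resulting description of the fiber is classical; see [7, 9].

**Corollary IV.2.** *Let $f_i:C'_i\to C_i$ be maps of small types, indexed by a finite type $I$. Suppose that all the $f_i$ are surjective, or that all the $C_i'$ are contractible. Then the types*

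$$(C,C')^K:\equiv\sum_{c:\prod_iC_i}Z_K\big(i\mapsto\mathsf{fib}_{f_i}(c_i)\big)$$

*satisfy $(C,C')^{\Delta^\sigma}\simeq\prod_{i\in\sigma}C_i\times\prod_{i\notin\sigma}C_i'$, and take unions of complexes to pushouts along intersections. For arbitrary pointed types $C_i$, the fiber of $(C,\mathbf 1)^K\to\prod_iC_i$ over the base point is $Z_K(i\mapsto\Omega C_i)$.*

*Proof.* The families of fibers are admissible, and dependent sums preserve fiberwise pushouts. ∎

**Corollary IV.3.** *If excluded middle holds, then Theorem I.1 holds for all families, and Corollary IV.2 holds for all maps.*

*Proof.* Let $E$ be the set of those $i$ for which $A_i$ is empty. The restriction $\bar A$ of $A$ to $I\setminus E$ is admissible. Put

$$\bar K:\equiv\{\sigma\subseteq I\setminus E\mid\sigma\cup E\in K\},$$

and use $Z_{\bar K}(\bar A)$ in place of $Z_K(A)$.

The operation $K\mapsto\bar K$ sends $\Delta^\sigma$ to $\Delta^{\sigma\setminus E}$ if $E\subseteq\sigma$. Otherwise it sends $\Delta^\sigma$ to the void complex, and $A^\sigma$ is empty. This gives (i). It preserves unions and intersections, which gives (ii). For $v\notin E$ it commutes with link and deletion, which gives (iii). For $v\in E$, the top row of the square in (iii) is empty, and we take $\lambda$ to be the identity. ∎

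*Remark IV.4.* In a model given by an $\infty$-topos, $Z_K(A)$ denotes the usual homotopy colimit, with its usual action of the symmetries of $(I,K,A)$.

To see this, form the homotopy colimits of $\sigma\mapsto P_\sigma$ and $\sigma\mapsto A^\sigma$ externally. Both have the expected values on simplices, and both take unions to pushouts. By induction on the number of faces, Theorem III.5 shows that the first is a model, and Lemma I.3 shows that its map to the second is a collapse. These are mere propositions, so they can be checked locally, where $I$ and $K$ are constant. Uniqueness of models and collapses then gives the identification in every context.

## V. Finite dimensional toric spaces

**Definition V.1.** Let $Q$ be a small type, and let $A(x):I\to\mathcal U$ be an admissible family for each $x:Q$. The **toric space** of a complex $K$ is

$$R_K:\equiv\sum_{x:Q}Z_K(A(x)).$$

Its **tautological map** is the projection $R_K\to Q$.

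If $Q$ is connected with base point $x_0$, the tautological map classifies a principal $\Omega Q$-bundle over $R_K$. The total space of this bundle is the fiber over $x_0$, namely $Z_K(A(x_0))$.

The construction in [6] starts from the contractibility of the type of pointed $2$-element sets. The analogous hypothesis lets us attach cells in general.

**Theorem V.2.** *Suppose that $I$ is ordered. Let $\rho\subseteq\sigma\subseteq I$, and let $K$ be a complex with*

$$K\cap\Delta^\sigma=\{\tau\subseteq\sigma\mid\rho\not\subseteq\tau\}.$$

*Suppose that $\sum_{x:Q}A(x)^\sigma$ is contractible, with center lying over $x_\sigma:Q$. Then $R_{K\cup\Delta^\sigma}$ is the mapping cone of a map*

$$\mathop{\ast}_{i\in\rho}A(x_\sigma)_i\longrightarrow R_K,$$

*where the join is iterated in the given order.*

*Proof.* We compute $Z_{K\cap\Delta^\sigma}(A(x))$ by removing one vertex at a time with Theorem I.1(iii).

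1. A vertex $v\notin\sigma$ has void link, so removing it splits off a factor $A(x)_v$.
2. A vertex $v\in\sigma\setminus\rho$ has its link equal to its deletion, so removing it changes nothing.
3. What remains is the complex of proper subsets of $\rho$. Here the deletion of $v$ is a full simplex, and the link consists of the proper subsets of $\rho\setminus v$. So removing $v$ splits off a join factor $A(x)_v$.

Hence, as families in $x$,

$$Z_{K\cap\Delta^\sigma}(A(x))\simeq A(x)^\sigma\times\mathop{\ast}_{i\in\rho}A(x)_i .$$

Summing over $x$ and using the hypothesis, we find that $R_{K\cap\Delta^\sigma}$ is the join in the statement. By Theorem I.1(i), the type $R_{\Delta^\sigma}$ is contractible. By Theorem I.1(ii), $R_{K\cup\Delta^\sigma}$ is the pushout of $R_K\leftarrow R_{K\cap\Delta^\sigma}\to R_{\Delta^\sigma}$. ∎

*Example V.3.* Let $Q$ be $\mathbb{R}\mathrm{P}^\infty$, and let every $A(x)_i$ be the $2$-element set $\mathsf{cov}(x)$ classified by $x$. Let $K_n$ consist of the proper subsets of $\{0,\dots,n\}$. Then $R_{K_{-1}}$ is empty. By Theorem I.1(iii), $R_{K_{n+1}}$ is the pushout of

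$$R_{K_n}\longleftarrow\sum_{(x,z):R_{K_n}}\mathsf{cov}(x)\longrightarrow\sum_{x:Q}\mathsf{cov}(x)\simeq\mathbf 1 .$$

This is the recursion of [6], so $R_{K_n}\simeq\mathbb{R}\mathrm{P}^n$. The total space of its bundle is the join of $n+1$ copies of $\mathbb S^0$, which is $\mathbb S^n$. We recover [6, Theorem III.4].

We now describe the spaces of [8]. Let $(\pi,d)$ be $(\mathbb Z/2,1)$ or $(\mathbb Z,2)$. Let $B$ be the Eilenberg–MacLane space of $\pi$ in degree $d$, so that $\Omega B\simeq\mathbb S^{d-1}$.

Let $K$ be a complex on an ordered set $I$. Suppose that we are given vectors $w_i\in\pi^k$ such that $(w_i)_{i\notin\sigma}$ is a basis of $\pi^k$ for every facet $\sigma$, that is, for every maximal face. Pairing with $w_i$ defines a pointed map $\hat w_i:B^k\to B$. We take

$$Q:\equiv B^k,\qquad A(x)_i:\equiv(\mathsf{pt}=\hat w_i(x)).$$

When $K$ is the boundary of a simplicial polytope, the classical spaces denoted by $R_K$ are the small covers for $d=1$, and the quasitoric manifolds for $d=2$ [7, 8].

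A **shelling** of $K$ is an enumeration $\sigma_1,\dots,\sigma_N$ of its facets, together with subsets $\rho_t\subseteq\sigma_t$, such that a subset of $\sigma_t$ lies in an earlier facet exactly when it does not contain $\rho_t$. Boundaries of simplicial polytopes have shellings [4].

**Corollary V.4.** *For these data there is a fiber sequence*

$$(\mathbb S^{d-1})^k\hookrightarrow Z_K(\mathbb S^{d-1})\twoheadrightarrow R_K ,$$

*and $\pi_r(R_K)\cong\pi_r(Z_K(\mathbb S^{d-1}))$ for $r>d$, at corresponding base points. Given a shelling of $K$, the type $R_K$ is obtained from the empty type by attaching one cell of dimension $d\,|\rho_t|$ for each $t=1,\dots,N$ in turn.*

*Proof.* The fiber sequence is the tautological bundle. The isomorphisms follow from its long exact sequence.

For a facet $\sigma$, the type $\sum_xA(x)^\sigma$ is a fiber of $(\hat w_i)_{i\notin\sigma}:B^k\to B^{I\setminus\sigma}$. This map of Eilenberg–MacLane spaces is an isomorphism on $\pi_d$, and so is an equivalence. Hence the fiber is contractible, and we may take its center over the base point.

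Apply Theorem V.2 to each pair $\rho_t\subseteq\sigma_t$. The domain of the attaching map is the join of $|\rho_t|$ copies of $\mathbb S^{d-1}$, which is $\mathbb S^{d|\rho_t|-1}$. ∎

For polytopes, these are the cell counts found by Davis and Januszkiewicz [8]. They equal the Betti numbers with coefficients in $\pi$, so no cell structure has fewer cells.

## VI. Infinite dimensional toric spaces

Let $Q$ be connected with base point $x_0$. Let $A(x)_i$ be a small type for each $x:Q$ and $i:\mathbb N$, and suppose that we are given points $a_i:A(x_0)_i$. Then all the $A(x)_i$ are merely inhabited.

Let $\mathcal F$ be a decidable collection of finite subsets of $\mathbb N$ that is closed under finite supersets. We think of its members as the sets of coordinates that may be the nonzero ones. Write $[n]:\equiv\{0,\dots,n-1\}$, and put

$$K_n:\equiv\{\sigma\subseteq[n]\mid[n]\setminus\sigma\in\mathcal F\}.$$

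Then $K_n=\mathrm{lk}_nK_{n+1}$. So the maps $\lambda$ of Theorem I.1 give a sequence $R_{K_0}\to R_{K_1}\to\cdots$ over $Q$. We write $R_{\mathcal F}$ for its colimit.

**Theorem VI.1.** *Suppose that for every $n$ there is an $m\geq n$ with $[m]\setminus[n]\in\mathcal F$. Then the tautological map $R_{\mathcal F}\to Q$ is an equivalence.*

*Proof.* Since $Q$ is connected, it suffices to contract the fiber over $x_0$. This is the colimit of the types $Z_{K_n}(A(x_0))$, and from now on we omit $A(x_0)$. Given $n$, take the least $m$ as in the hypothesis. We show that $Z_{K_n}\to Z_{K_m}$ factors through $\mathbf 1$.

For $n\le k\le m$, let $D_k$ be the complex on $[k]$ consisting of the faces of $K_m$ that are contained in $[k]$. Then $K_k\subseteq D_k$, since $\mathcal F$ is closed under supersets. Moreover, $D_n$ is the full simplex, $D_m=K_m$, and $D_k=\mathrm{del}_kD_{k+1}$ for $k<m$.

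We show by induction on $k$ that $Z_{K_n}\to Z_{K_k}\to Z_{D_k}$ factors through $\mathbf 1$. For $k=n$ this holds because $Z_{D_n}$ is contractible. For the step, naturality of $\lambda$ identifies $Z_{K_k}\to Z_{K_{k+1}}\to Z_{D_{k+1}}$ with

$$Z_{K_k}\to Z_{\mathrm{lk}_kD_{k+1}}\xrightarrow{\ \lambda\ }Z_{D_{k+1}}.$$

Evaluating the square of Theorem I.1(iii) at $a_k$ shows that this $\lambda$ factors through $Z_{\mathrm{lk}_kD_{k+1}}\to Z_{D_k}$. So the displayed map factors through $Z_{K_k}\to Z_{D_k}$, which completes the induction.

The sequence therefore has a cofinal subsequence whose maps factor through $\mathbf 1$, and its colimit is contractible. ∎

For the families of Example V.3, with $\mathcal F$ the collection of nonempty finite sets, this gives the statement of [6, Theorem IV.2].

## VII. Conclusion

The construction of $\mathbb{R}\mathrm{P}^n$, its cell structure and its double cover extend from boundaries of simplices to general simplicial complexes, within the type theory of [6]. The same construction gives polyhedral products of arbitrary pointed types. For flag complexes, these provide a definition of graph products of higher groups, in analogy with the discrete case [13]. No diagram larger than a $3\times3$ grid occurs in the proof, whatever the dimension of $K$. The arguments have not been checked in a proof assistant.

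One case remains open. Without excluded middle, we have not constructed $Z_K(A)$ for arbitrary families $A$. The proof uses admissibility only in Lemma III.6, to meet the hypothesis of Lemma III.2. For an arbitrary family, the fibers of $T_L\to T_D$ need not be inhabited, and that argument does not apply.

## References

[1] C. B. Aberlé. *Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom).* arXiv:2612.38271, 2026.

[2] A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler. The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces. *Adv. Math.* 225, 2010.

[3] G. Brunerie. *On the homotopy groups of spheres in homotopy type theory.* PhD thesis, arXiv:1606.05916, 2016.

[4] H. Bruggesser and P. Mani. Shellable decompositions of cells and spheres. *Math. Scand.* 29, 1971.

[5] U. Buchholtz, T. de Jong and E. Rijke. *Epimorphisms and acyclic types in univalent foundations.* arXiv:2401.14106, 2024.

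[6] U. Buchholtz and E. Rijke. The real projective spaces in homotopy type theory. *LICS*, 2017. arXiv:1704.05770.

[7] V. Buchstaber and T. Panov. *Toric Topology.* American Mathematical Society, 2015.

[8] M. W. Davis and T. Januszkiewicz. Convex polytopes, Coxeter orbifolds and torus actions. *Duke Math. J.* 62, 1991.

[9] G. Denham and A. Suciu. Moment-angle complexes, monomial ideals and Massey products. *Pure Appl. Math. Q.* 3, 2007.

[10] T. Ganea. A generalization of the homology and homotopy suspension. *Comment. Math. Helv.* 39, 1965.

[11] A. Hatcher. *Algebraic Topology.* Cambridge University Press, 2002.

[12] W. Hornslien. *Polyhedral products in abstract and motivic homotopy theory.* arXiv:2406.13540, 2024.

[13] M. W. Davis. Asphericity of polyhedral products of pairs. *Pure Appl. Math. Q.* 8, 2012.

[14] D. M. Kan and W. P. Thurston. Every connected space has the homology of a $K(\pi,1)$. *Topology* 15, 1976.

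[15] A. Ljungström and D. Wärn. *The Steenrod squares via unordered joins.* arXiv:2504.08664, 2025.

[16] H. Miller. The Sullivan conjecture on maps from classifying spaces. *Ann. of Math.* 120, 1984.

[17] S. Mimram and É. Oleon. Delooping cyclic groups with lens spaces in homotopy type theory. *LICS*, 2024.

[18] E. Rijke. *The join construction.* arXiv:1701.07538, 2017.

[19] K. Sojakova, F. van Doorn and E. Rijke. Sequential colimits in homotopy type theory. *LICS*, 2020.

[20] The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics.* Institute for Advanced Study, 2013.

[21] J. Yang. *Delooping the 3-sphere in homotopy type theory.* https://github.com/wxkj99/s3-delooping, 2026.
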